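\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\peel}{{\rm peel}}
\newcommand{\reach}{{\rm reach}}

\begin{document}

\begin{center}
\Large\bf Detection of low dimensionality by counting empty cells,\\ with a short proof of denoising
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Aaron, Cholaquidis and Cuevas decide whether the support of a distribution on $\mathbb{R}^d$ has interior points by placing a ball around each observation and checking whether all the balls reach the boundary of their union. We prove their detection theorem with the triangle inequality and one count of grid cells. No net has to be built and no constant has to be matched. The conclusion is also stronger: radii of order $n^{-1/d}$ suffice, and the error probability is exponentially small. The version with a data-driven radius then follows without strong laws for nearest-neighbour distances. Finally, we derive their denoising theorem from one Euclidean identity, which improves the exponent in the rate from $1/3$ to $1/2$.
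\end{abstract}

\section{Introduction}

\noindent\textit{The setting and some earlier work}. Let $X_1,X_2,\ldots$ be independent observations from a distribution with compact support $\M\subset\mathbb{R}^d$. A basic question in set estimation is whether $\M$ has interior points; for a manifold, this asks whether its dimension is $d$. Aaron, Cholaquidis and Cuevas \cite{acc} answer it with the union of balls of Devroye and Wise \cite{dw}. They discard each ball that meets the boundary of the union, and declare the interior empty when no ball survives. Their main detection result, Theorem~1 of \cite{acc}, says that this rule is eventually correct, almost surely (a.s.). The work closest to ours is of three kinds.

\smallskip
(a) \textit{Detection}. The proof in \cite{acc} shows that a prescribed ball of radius $2r_n$ is completely covered. It uses a net of mesh $r_n/\log n$, and its error probabilities are summable because $nr_n^d/\log n$ exceeds a threshold depending on the distribution. Picado and Oliveira \cite{po} extend the theorem to dependent samples by the same argument. We know of no other proof.

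\smallskip
(b) \textit{Choice of the radius}. Theorem~2 of \cite{acc} takes $r_n$ proportional to the largest nearest-neighbour distance. To meet the threshold it invokes Walther's rolling theorem \cite{wal} and a strong law of Penrose \cite{pen}. In \cite{po} the required half of that law is proved by Poissonization.

\smallskip
(c) \textit{Voronoi cells}. Surviving balls correspond to Voronoi cells of small circumradius, as observed in \cite{acc}. For a homogeneous Poisson process, Calka and Chenavier \cite{cc} found the limit law of the smallest circumradius. Their result already suggests that the logarithm in (a) is unnecessary.

\medskip
\noindent\textit{The approach. The contents of the paper}. The net and the threshold are the cost of asking for a surviving ball at a prescribed place. We ask only for one somewhere. If there is none, each block of a grid contains an empty cell, so a fixed fraction of a cube contains no observation. This is exponentially unlikely, and there are too few ways of choosing the cells to compensate.

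Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:det} proves Theorem~1 of \cite{acc}, in a stronger form and using no outside result beyond the Borel--Cantelli lemma. It then deduces their Theorem~2. Section~\ref{sec:den} is independent of Section~\ref{sec:det} and treats the other result in the title of \cite{acc}, the denoising theorem (Theorem~5 there). No result of \cite{acc} is used.

The tools are classical. Finding a hole in every block is the usual argument for porous sets \cite{mat}. A union bound over finitely many sets missed by the sample is the ``Occam's razor'' bound of learning theory \cite{behw}. Bounded differences are a standard device for nearest-neighbour statistics \cite{dgl}, and identity \eqref{eq:stewart} is a form of Stewart's theorem. What we add is their application to these problems.

\section{Some geometric preliminaries}\label{sec:back}

\noindent\textit{Notation}. We write $\B(x,r)$ for a closed Euclidean ball, $\omega_d$ for the volume of the unit ball, $d(x,A)$ for the distance from $x$ to $A$, and $d_H$ for the Hausdorff distance. The interior and boundary of $A$ in $\mathbb{R}^d$ are $\mathring A$ and $\partial A$, and $B(A,r)=\{x:d(x,A)\le r\}$. Throughout, $\M$ is compact and non-empty.

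\medskip
\noindent\textit{Regularity conditions}. Detection uses the following two.

\begin{definition}
The set $\M$ satisfies the outside $r$-rolling condition if for each $x\in\partial\M$ there is a unit vector $u$ with $d(x+ru,\M)\ge r$.
\end{definition}

Thus a ball of radius $r$ touches $\M$ at $x$ from outside. As in the proof of Theorem~1 in \cite{acc}, the point $x$ is understood to lie on the surface of that ball.

\begin{definition}
A ball $D=\B(x_0,\rho_0)$ is standard for a probability $P$, with constant $\delta>0$, if $P(\B(x,\eps)\cap D)\ge\delta\omega_d\eps^d$ for all $x\in D$ and $0<\eps\le\rho_0$.
\end{definition}

The only geometry in the detection theorem is this: if $x\in A$ and $\|u\|=1$, then
\begin{equation}\label{eq:slide}
d(x+ru,A)\ge r\quad\Longrightarrow\quad d(x+su,A)=s\quad\text{for }0\le s\le r.
\end{equation}
Indeed, the distance is at most $s$ because $x\in A$, and at least $r-(r-s)$ by the triangle inequality.

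\medskip
\noindent\textit{Sets of positive reach}. This paragraph is not needed for Theorem~\ref{th:main}. The reach of $\M$ is the supremum of the $R$ such that every point at distance less than $R$ from $\M$ has a unique nearest point in $\M$. We use one fact from Federer \cite[Theorem~4.8, (2) and (12)]{fed}. If $0<d(y,\M)<\reach(\M)$, $q$ is the point of $\M$ nearest to $y$, and $u=(y-q)/\|y-q\|$, then
\begin{equation}\label{eq:ray}
d(q+su,\M)=s\quad\text{for }0\le s<\reach(\M).
\end{equation}
When the reach is positive, every $q\in\partial\M$ has a unit vector $u$ satisfying \eqref{eq:ray}: let $y\to q$ from outside $\M$ and take a limit point of the corresponding unit vectors. In particular, the outside $r$-rolling condition holds for $0<r<\reach(\M)$.

Now let $S=B(\M,R_1)$ with $0<R_1<\reach(\M)$. Then
\begin{equation}\label{eq:tube}
d(y,\partial S)=R_1-d(y,\M)\quad\text{for }y\in S\setminus\mathring\M.
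\end{equation}
The inequality $\ge$ holds because $d(\cdot,\M)=R_1$ on $\partial S$. For $\le$, write $y=q+d(y,\M)u$ with $q,u$ as in \eqref{eq:ray}, and note that $q+R_1u\in\partial S$.

\section{Checking whether the interior is empty}\label{sec:det}

\subsection{The noiseless model}

Let $\X_n=\{X_1,\ldots,X_n\}$ be an iid sample from a distribution $P_X$ with support $\M$, and put $\hat S_n(r)=\bigcup_{i=1}^n\B(X_i,r)$.

\begin{definition}[\cite{acc}]
We call $\B(X_i,r)$ a boundary ball if $\partial\B(X_i,r)$ meets $\partial\hat S_n(r)$. The union of the remaining balls is $\peel(\hat S_n(r))$.
\end{definition}

\begin{theorem}\label{th:main}
(i) If $\mathring\M=\emptyset$ and $\M$ satisfies the outside $r$-rolling condition, then $\peel(\hat S_n(r'))=\emptyset$ for all $n$ and all $0\le r'<r$.

(ii) If $\M$ contains a ball $\B(x_0,\rho_0)$ that is standard for $P_X$ with constant $\delta$, there are $c,C>0$ such that, for $n$ large and with probability at least $1-e^{-cn}$,
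\begin{equation}\label{eq:main}
\peel(\hat S_n(r))\ne\emptyset\quad\text{for every }r\ge Cn^{-1/d}.
\end{equation}
Hence \eqref{eq:main} holds eventually a.s. In particular, $\peel(\hat S_n(r_n))\neq\emptyset$ eventually a.s.\ whenever $r_n\ge(\kappa\log n/n)^{1/d}$ for some $\kappa>0$.
\end{theorem}

\begin{proof}
(i) Since $X_i\in\M=\partial\M$, there is a unit vector $u$ with $d(X_i+ru,\X_n)\ge r$. By \eqref{eq:slide}, $X_i+su\notin\hat S_n(r')$ for $r'<s\le r$. So $X_i+r'u\in\partial\hat S_n(r')$, and $\B(X_i,r')$ is a boundary ball.

(ii) Fix a cube in $\B(x_0,\rho_0)$, of side $\ell$, and put $K=2d+1$. Cut the cube into $m^d$ equal cubic \emph{blocks}, and each block into $K^d$ cubic \emph{cells} of side $h=\ell/(Km)$. Call a cell empty if its interior contains no observation.

\textit{If $\peel(\hat S_n(r))=\emptyset$ for some $r\ge\ell/m$, every block has an empty cell.} If the central cell of the block is not empty, it contains some $X_i$. As $\B(X_i,r)$ is a boundary ball, $d(X_i+ru,\X_n)\ge r$ for some unit vector $u$. Since $dh\le r$, \eqref{eq:slide} shows that $y=X_i+dh\,u$ is at distance $dh$ from the sample. This point lies in the block, and a cell containing it has diameter $\sqrt d\,h\le dh$. That cell is empty.

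\textit{The count.} There are $K^{dm^d}$ ways to choose one cell in each block. The interior of a cell contains a ball of radius $h/3$, so the interiors of the chosen cells have total probability at least
\[
m^d\,\delta\omega_d(h/3)^d=\delta\omega_d\big(\ell/(3K)\big)^d=:\theta,
\]
which does not depend on $m$. The probability that every block has an empty cell is therefore at most $K^{dm^d}e^{-\theta n}$.

Take $m=\lfloor\gamma n^{1/d}\rfloor$, where $\gamma^d\,d\log K=\theta/2$. As soon as $m\ge1$, the bound is at most $e^{-\theta n/2}$, and $\ell/m\le(2\ell/\gamma)n^{-1/d}$. This proves \eqref{eq:main}, and the Borel--Cantelli lemma gives the rest.
\end{proof}

\begin{remark}
Part (i) and the idea of its proof are those of \cite{acc}. Their part (ii) is the last sentence of Theorem~\ref{th:main} under two further restrictions, $\kappa>(\delta\omega_d)^{-1}$ and $r_n\le\rho_0/2$. Here any radii with $nr_n^d\to\infty$ will do, even random ones, so $\delta$ need not be known. We do not claim that $n^{-1/d}$ is the smallest possible order. In the Poisson model of \cite{cc}, with intensity $n$, the first surviving ball appears at radii of order $n^{-(d+2)/(d(d+1))}$.
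\end{remark}

\subsection{A radius chosen from the data}

Since there is no longer a threshold to meet, a crude estimate of the largest nearest-neighbour distance is enough. We use McDiarmid's inequality \cite{mcd}: if a function $I$ of $n$ independent variables changes by at most $b$ when one variable is changed, then $\mathbb{P}(I\le\mathbb{E}I-t)\le\exp(-2t^2/(nb^2))$ for $t>0$.

\begin{theorem}\label{th:data}
Let $L_n=\max_i\min_{j\ne i}\|X_i-X_j\|$ and $r_n=\beta L_n$, for any $\beta>0$.

(i) If $P_X$ has a bounded Lebesgue density $f$ that is bounded away from zero on some ball, then $\peel(\hat S_n(r_n))\ne\emptyset$ eventually a.s.

(ii) If $\mathring\M=\emptyset$ and $\M$ satisfies the outside $r$-rolling condition for some $r>0$, then $\peel(\hat S_n(r_n))=\emptyset$ eventually a.s.
\end{theorem}

\begin{proof}
(i) The ball in question is standard, so Theorem~\ref{th:main}(ii) applies. It suffices to show that $L_n>s_n:=(C/\beta)n^{-1/d}$ eventually a.s. Let $I$ be the number of isolated observations, those with no other observation within distance $s_n$. For some $\alpha>0$ and all large $n$,
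\[
\mathbb{E}I\ge n\big(1-\|f\|_\infty\omega_ds_n^d\big)^{n-1}\ge\alpha n.
\]
Deleting a point $x$ removes at most one isolated observation. It creates at most $3^d$, because the new ones lie in $\B(x,s_n)$ and are more than $s_n$ apart. So moving one point changes $I$ by at most $3^d+1$, and
\[
\mathbb{P}(L_n\le s_n)=\mathbb{P}(I=0)\le\exp\big(-2\alpha^2n/(3^d+1)^2\big),
\]
which is summable.

(ii) Cover $\M$ by finitely many balls of radius $r/(3\beta)$ centred in $\M$. Each has positive probability, so eventually a.s.\ each contains two observations. Then $r_n\le2r/3$, and Theorem~\ref{th:main}(i) applies.
\end{proof}

\begin{remark}
This contains Theorem~2 of \cite{acc}, which assumes $\beta>6^{1/d}$ and a positive continuous density on a compact manifold. If the manifold has dimension $d$, then (i) applies, with no smoothness of the boundary. If it has lower dimension, is of class $\mathcal{C}^2$ and has no boundary, then it has empty interior and positive reach \cite[Proposition~14]{tha}, so (ii) applies.
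\end{remark}

\section{Denoising the sample}\label{sec:den}

\subsection{The algorithm}

Let $0<R_1<\reach(\M)$. We now observe an iid sample $Y_1,\ldots,Y_n$ with support $S=B(\M,R_1)$ and density at least $f_0>0$ on $S$. The procedure of \cite{acc} has three steps.

\begin{enumerate}
\item \textit{Estimation}. Take a compact estimator $\Gamma_n$ of $\partial S$ and an estimator $\hat R_n$ of $R_1$. We assume that $d_H(\Gamma_n,\partial S)\le a_n$ and $|\hat R_n-R_1|\le e_n$ eventually a.s., where $a_n,e_n\to0$.
\item \textit{Selection}. Fix $\lambda\in(0,1)$ and keep the observations $y$ with $d(y,\Gamma_n)>\lambda\hat R_n$.
\item \textit{Displacement}. For each such $y$, choose a nearest point $p\in\Gamma_n$ and replace $y$ by
\begin{equation}\label{eq:z}
z=p+\hat R_nv,\qquad v=(y-p)/\|y-p\|.
\end{equation}
\end{enumerate}
Let $\mathcal{Z}_n$ be the resulting set.

\subsection{Asymptotics}

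The analysis in \cite{acc} separates the points near $\M$ from the others and makes a computation in planar coordinates. The following deterministic bound replaces both steps. We omit the index $n$.

\begin{proposition}\label{prop:z}
Suppose that $d_H(\Gamma,\partial S)\le a<R_1$ and $|\hat R-R_1|\le e$. If $y\in S$ and $s=d(y,\Gamma)>0$, the point $z$ in \eqref{eq:z} satisfies
\[
d(z,\partial\M)\le2R_1\sqrt{a/s}+a+e.
\]
\end{proposition}

\begin{proof}
Note that $d(p,\M)\ge R_1-a>0$. Suppose first that $y\notin\mathring\M$. Let $q\in\partial\M$ be the point of $\M$ nearest to $y$, and put $w=y-q$ and $t=\|w\|\le R_1$. By the triangle inequality and \eqref{eq:tube},
\begin{equation}\label{eq:chain}
R_1-a\le\|p-q\|\le s+t\le R_1+a.
\end{equation}
So $z=y+(\hat R-s)v$ is within $a+e$ of $z'=y+tv$. We have $z'-q=w+tv$ and $p-q=w-sv$. On expanding the squares the cross terms cancel, which gives
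\begin{equation}\label{eq:stewart}
s\|z'-q\|^2+t\|p-q\|^2=t(s+t)^2.
\end{equation}
By \eqref{eq:chain}, $s\|z'-q\|^2\le t\big((R_1+a)^2-(R_1-a)^2\big)\le4R_1^2a$, and the bound follows.

If $y\in\mathring\M$, the segment $[p,y]$ contains a point $x\in\partial\M$. As $p$ is nearest to $y$ in $\Gamma$, it is also nearest to $x$, so $\|x-p\|=d(x,\Gamma)$. By \eqref{eq:tube}, this differs from $R_1$ by at most $a$. Since $x$ and $z$ lie on the same ray from $p$, we get $\|z-x\|\le a+e$.
\end{proof}

\begin{theorem}\label{th:den}
Let $\eps_n=c(\log n/n)^{1/d}$ with $c>(6/(f_0\omega_d))^{1/d}$. Then, eventually a.s.,
\[
d_H(\mathcal{Z}_n,\partial\M)\le\sqrt{8R_1a_n/\lambda}+a_n+e_n+4\eps_n.
\]
In particular, if $\mathring\M=\emptyset$, then $d_H(\mathcal{Z}_n,\M)=\mathcal{O}\big(\max(a_n^{1/2},e_n,\eps_n)\big)$ a.s.
\end{theorem}

\begin{proof}
Eventually a.s., every selected point has $s>\lambda R_1/2$. Proposition~\ref{prop:z} then places all of $\mathcal{Z}_n$ within $\sqrt{8R_1a_n/\lambda}+a_n+e_n$ of $\partial\M$.

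For the other direction, take a maximal $\eps_n$-separated subset of $\partial\M$; it has $\mathcal{O}(n)$ points. For $n$ large, the ball of radius $\eps_n$ around each of them lies in $S$, so it misses the sample with probability at most $\exp(-nf_0\omega_d\eps_n^d)\le n^{-6}$. Hence, eventually a.s., every $x\in\partial\M$ is within $2\eps_n$ of an observation $y$. Since $d(x,\partial S)=R_1$,
\[
|d(y,\Gamma_n)-\hat R_n|\le2\eps_n+a_n+e_n.
\]
Thus $y$ is selected once $n$ is large, uniformly in $x$. The left-hand side equals $\|z-y\|$, so $\|z-x\|\le4\eps_n+a_n+e_n$.
\end{proof}

\begin{remark}
Theorem~5 of \cite{acc} gives the rate $\max(a_n^{1/3},e_n,\eps_n)$. When $a_n$ and $e_n$ are $\mathcal{O}(\eps_n)$, Theorem~\ref{th:den} improves $(\log n/n)^{1/(3d)}$ to $(\log n/n)^{1/(2d)}$.

The introduction of \cite{acc} presents the algorithm for lower-dimensional $\M$, but the statement of their Theorem~5 omits the hypothesis $\mathring\M=\emptyset$. It is needed. If $\M$ is the unit ball, $\Gamma_n=\partial S$ and $\hat R_n=R_1$, then $\mathcal{Z}_n$ lies on the unit sphere and $d_H(\mathcal{Z}_n,\M)\ge1$. (Adding a distant point to $\M$ gives an example of finite reach.) Theorem~\ref{th:den} shows that in general the algorithm recovers $\partial\M$, which equals $\M$ exactly when the interior is empty.
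\end{remark}

\end{document}
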